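\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\QP}{\operatorname{QP}}
\newcommand{\CP}{\operatorname{CP}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{corol}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{ejem}[teor]{Example}
\theoremstyle{remark}
\newtheorem{obs}[teor]{Remark}

\begin{document}

\title[Polytopes and quantum automorphism groups]{Polytopes and quantum automorphism groups of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

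\begin{abstract}
Evaluating the fundamental magic unitary of the quantum automorphism group of a finite graph $X$ on states gives a compact convex set $\QP(X)$ of doubly stochastic matrices. Baptista, Coutinho, Godsil and Schmidt asked whether this set is always a polytope. We prove that $\QP(X)$ either is the convex hull of the ordinary automorphisms or has uncountably many extreme points. The second case occurs for the $4\times 5$ rook's graph. For larger rook's graphs the set is not semialgebraic, and eventually its membership problem is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's theorem describes the doubly stochastic matrices as the convex hull of the permutation matrices. Tinhofer \cite{Ti} studied the corresponding statement for the matrices that commute with a given graph, and a quantum version of his theory was recently introduced in \cite{BCGS}. Here we determine when the convex set that appears in the quantum version is a polytope.

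All graphs will be finite and simple, and all $C^*$-algebras unital. We write $A_X$ for the adjacency matrix of a graph $X$, and $P_\sigma$ for the permutation matrix with entries $1$ at the positions $(v,\sigma(v))$. There are two classical polytopes attached to $X$:
\begin{align*}
\CP(X)&=\conv\{P_\sigma:\sigma\in\Aut(X)\},\\
\FP(X)&=\{D \text{ doubly stochastic}: DA_X=A_XD\}.
\end{align*}
The graph is called \emph{compact} if they coincide.

A \emph{magic unitary} is a square matrix of projections in a non-zero $C^*$-algebra whose rows and columns all have sum $1$. The quantum automorphism group of $X$ is given by the universal $C^*$-algebra $\A(X)$ generated by the entries of a magic unitary $u=(u_{vw})$ with $uA_X=A_Xu$. See \cite{Ba}, \cite{Wa}. One says that $X$ \emph{has quantum symmetry} if $\A(X)$ is not commutative. Otherwise $\A(X)$ is the algebra of functions on $\Aut(X)$.

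\begin{defin}\cite{BCGS}
For a state $\varphi$ of $\A(X)$, let $\varphi(u)$ be the real matrix $(\varphi(u_{vw}))$. We put
$$\QP(X)=\{\varphi(u):\varphi \text{ a state of }\A(X)\}.$$
\end{defin}

\begin{obs}
The set $\QP(X)$ is compact and convex, and
$$\CP(X)\subseteq \QP(X)\subseteq \FP(X).$$
For general quantum permutation groups, the map $\varphi\mapsto\varphi(u)$ is the Birkhoff slice of \cite{Mc}.
\end{obs}

Baptista, Coutinho, Godsil and Schmidt proved that quantum compact graphs are compact, and they asked whether $\QP(X)$ is a polytope for every $X$ \cite[Section 5]{BCGS}. The central result of this paper says that this happens only when the quantum automorphisms add nothing to $\CP(X)$.

\begin{teor}[Dichotomy]\label{main}
For a graph $X$ the following are equivalent:
\begin{enumerate}
\item $\QP(X)$ is a polytope,
\item $\QP(X)$ has at most countably many extreme points,
\item $\QP(X)=\CP(X)$.
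\end{enumerate}
\end{teor}

Both sides of the dichotomy can be seen in Cartesian products. The graph $X\cart Y$ has adjacency matrix $A_X\otimes I+I\otimes A_Y$. We call $X$ and $Y$ \emph{separated} if no non-zero real number is both a difference of two eigenvalues of $A_X$ and a difference of two eigenvalues of $A_Y$.

\begin{teor}\label{products}
Let $X$ and $Y$ be connected and separated graphs.
\begin{enumerate}
\item If $X$ and $Y$ both have quantum symmetry, then $\QP(X\cart Y)$ is not a polytope.
\item If $Y$ has no quantum symmetry, then $\QP(X\cart Y)$ is a polytope if and only if $\QP(X)$ is.
\item If each of $X$ and $Y$ has four non-trivial automorphisms with pairwise disjoint supports, then $\QP(X\cart Y)$ is not semialgebraic.
\end{enumerate}
\end{teor}

So the answer to the question is negative. The simplest family of examples is that of the rook's graphs $K_m\cart K_n$ with $m<n$. For them $\QP$ is a polytope exactly when $m\le 3$, it is not semialgebraic when $m\geq 8$, and for large $m$ no algorithm decides membership in it.

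The other questions of \cite[Section 5]{BCGS} concern quantum isomorphisms. We construct two compact graphs which are quantum isomorphic but not isomorphic, and deduce that a quantum isomorphism need not preserve the property that $\QP$ is a polytope. We do not settle whether quantum isomorphism of compact graphs is decidable, which is also asked there.

Section 2 collects the facts about magic unitaries, doubly stochastic matrices and projections that we use. Section 3 studies the conical points of $\QP(X)$ and contains the proof of Theorem \ref{main}. Section 4 deals with Cartesian products and proves Theorem \ref{products}. Section 5 gives the applications to rook's graphs and to compact graphs.

\section{Preliminaries}

\subsection{Magic unitaries}

Two different entries in the same row, or in the same column, of a magic unitary are orthogonal. The next lemma is well known, see \cite{LMR}.

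\begin{lem}\label{entrywise}
A magic unitary $u$ commutes with a scalar matrix $M$ if and only if $u_{vw}u_{v'w'}=0$ whenever $M_{vv'}\neq M_{ww'}$. In this case $u$ also commutes with the matrix $(f(M_{vv'}))$, for every function $f:\mathbb C\to\mathbb C$.
\end{lem}

\begin{proof}
Since rows and columns have sum $1$,
$$(Mu-uM)_{vw'}=\sum_{w,v'}(M_{vv'}-M_{ww'})\,u_{vw}u_{v'w'}.$$
Thus the condition is sufficient. Multiplying by $u_{vw}$ on the left and by $u_{v'w'}$ on the right isolates one term of the sum, so it is necessary. The last assertion follows from the first.
\end{proof}

\begin{ejem}\label{disjoint}
The following construction comes from \cite{Sc}. Let $\sigma_1,\dots,\sigma_r$ be non-trivial automorphisms of $X$ with pairwise disjoint supports, and let $p_1,\dots,p_r$ be arbitrary projections in a $C^*$-algebra. Put
$$a=I\otimes 1+\sum_{i=1}^r(P_{\sigma_i}-I)\otimes p_i.$$
This matrix is block diagonal. On the support of $\sigma_i$ it is $I\otimes(1-p_i)+P_{\sigma_i}\otimes p_i$, and outside the supports it is the identity. Hence it is a magic unitary, and it commutes with $A_X$ because every $P_{\sigma_i}$ does. So, if $x_i$ is a vertex moved by $\sigma_i$, there is a unital $*$-homomorphism from $\A(X)$ that sends $u_{x_i\sigma_i(x_i)}$ to $p_i$ for all $i$.
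\end{ejem}

\begin{ejem}\label{complete}
The complete graph $K_m$ has quantum symmetry if and only if $m\geq 4$, see \cite{Wa}. Every $m\times m$ magic unitary commutes with $A_{K_m}$. By Birkhoff's theorem $K_m$ is compact, so $\QP(K_m)$ is a polytope.
\end{ejem}

Two graphs $X$ and $Y$ are \emph{quantum isomorphic} if there is a magic unitary $U$ with $A_XU=UA_Y$, see \cite{AMR}, \cite{LMR}.

\subsection{Doubly stochastic matrices}

We recall two standard facts from the theory of compact graphs, cf. \cite{Ti}, \cite{Ti2}.

\begin{lem}\label{fixed}
Let $D$ be doubly stochastic and let $h$ be a real vector. Then $Dh=h$ if and only if $h(v)=h(w)$ whenever $D_{vw}>0$.

Consequently, for $D\in\FP(X)$, the sets of vertices whose indicator function is fixed by $D$ form a Boolean algebra. It contains the set of vertices of any given degree, and it is closed under passing from a set $S$ to the set $N(S)$ of its neighbours.
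\end{lem}

\begin{proof}
We have $\sum_{v,w}D_{vw}(h(v)-h(w))^2=2\langle h,h-Dh\rangle$, which gives one implication. The other is clear. So the level sets of a fixed vector have fixed indicator functions, and such sets form a Boolean algebra. If $D\in \FP(X)$ and $h$ is fixed, then so is $A_Xh$. Apply this to the constant vector and to the indicator function of $S$.
\end{proof}

\begin{lem}\label{double}
If $X$ is connected and compact, then the disjoint union $X\sqcup X$ is compact.
\end{lem}

\begin{proof}
Let $D=(D_{ij})_{i,j=1,2}\in\FP(X\sqcup X)$, and let $h$ be a positive Perron vector of $A_X$. The blocks $D_{ij}$ and their transposes commute with $A_X$. Hence $D_{ij}h=D_{ij}^{T}h=t_{ij}h$ for some $t_{ij}\geq 0$.

Up to a scalar, $h\oplus h$ is the projection of the constant vector to the top eigenspace of $A_X\oplus A_X$, so it is fixed by $D$. By Lemma \ref{fixed}, the non-zero entries of $D_{ij}$ join vertices with the same value of $h$. Therefore all row and column sums of $D_{ij}$ are $t_{ij}$. It follows that $D_{ij}\in t_{ij}\FP(X)=t_{ij}\CP(X)$ and that $(t_{ij})$ is doubly stochastic. So $D$ is a convex combination of a block diagonal matrix and a block antidiagonal matrix, with blocks in $\CP(X)$. Both belong to $\CP(X\sqcup X)$.
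\end{proof}

\subsection{Sums of four projections}

We shall need the following result of Kruglyak, Rabanovich and Samoilenko.

\begin{teor}\cite{KRS}\label{four}
Let $\lambda\in\R$. The operator $\lambda\cdot 1$ is a sum of four orthogonal projections on some non-zero Hilbert space if and only if $\lambda$ belongs to
$$\Sigma_4=\{2\}\cup\{2\pm 2/k: k=1,2,3,\dots\}.$$
For $\lambda\in\Sigma_4$ the Hilbert space can be chosen finite dimensional.
\end{teor}

\section{Conical points}

\emph{In this section $X$ is an arbitrary graph, with vertex set $V$.}

For $M,D\in\R^{V\times V}$ let $\langle M,D\rangle=\sum_{v,w}M_{vw}D_{vw}$, and put
$$h_M=\sum_{v,w}M_{vw}u_{vw}\in\A(X).$$
The element $h_M$ is self-adjoint, and $\varphi(h_M)=\langle M,\varphi(u)\rangle$ for every state $\varphi$. So the support function
$$s(M)=\max\{\langle M,D\rangle: D\in\QP(X)\}$$
is the largest element of the spectrum of $h_M$.

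\begin{defin}
The \emph{normal cone} of $D\in\QP(X)$ is the closed set
$$\mathcal N(D)=\{M\in\R^{V\times V}:\langle M,D\rangle=s(M)\}.$$
The point $D$ is \emph{conical} if $\mathcal N(D)$ has non-empty interior in $\R^{V\times V}$.
\end{defin}

The corners of a numerical range are eigenvalues \cite{Do}, and the same holds for joint numerical ranges of Hermitian matrices \cite{BL}. The next proposition applies this principle to the entries of $u$.

\begin{prop}\label{conical}
Every conical point of $\QP(X)$ is of the form $P_\sigma$ with $\sigma\in\Aut(X)$.
\end{prop}

\begin{proof}
Let $D=\varphi(u)$ be conical, and let $(\pi,\xi)$ be the GNS representation of $\varphi$. For $M\in\mathcal N(D)$ the element $s(M)1-h_M$ is positive and $\varphi$ vanishes on it. Hence its image under $\pi$ annihilates $\xi$, that is,
\begin{equation}\label{eigen}
\pi(h_M)\xi=\langle M,D\rangle\,\xi.
\end{equation}
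Both sides of \eqref{eigen} are linear in $M$, and $\mathcal N(D)$ spans $\R^{V\times V}$. So \eqref{eigen} holds for every $M$, and in particular $\pi(u_{vw})\xi=D_{vw}\xi$ for all $v,w$. Since $u_{vw}$ is a projection, $D_{vw}\in\{0,1\}$. Thus $D$ is a permutation matrix, and it commutes with $A_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are clear. Assume (2). Every linear functional attains its maximum on $\QP(X)$ at an extreme point. So $\R^{V\times V}$ is the union of the countably many closed sets $\mathcal N(D)$, with $D$ extreme. By Baire's theorem, the union $\mathcal U$ of their interiors is dense.

By Proposition \ref{conical}, for $M\in\mathcal U$ the maximum $s(M)$ is attained at some $P_\sigma$. Hence the support functions of $\QP(X)$ and $\CP(X)$ agree on $\mathcal U$, and by continuity they agree everywhere. A compact convex set is determined by its support function, so (3) holds.
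\end{proof}

\begin{obs}
(1) Since $\FP(X)$ is a polytope, the equality $\QP(X)=\FP(X)$ forces $X$ to be compact. Compare with the main result of \cite{BCGS}.

(2) The same proof works for the magic unitary of any quantum permutation group, with the characters of its universal $C^*$-algebra in place of $\Aut(X)$.
\end{obs}

\section{Cartesian products}

For regular graphs, the following description is due to Banica and Bichon \cite{BB}. We give a proof because we do not assume regularity.

\begin{prop}\label{tensor}
Let $X$ and $Y$ be connected and separated. Let $a$, $b$ and $u$ be the fundamental magic unitaries of $X$, $Y$ and $X\cart Y$. There is an isomorphism
$$\A(X\cart Y)\to\A(X)\otimes_{\max}\A(Y),\qquad u_{(x,y),(x',y')}\mapsto a_{xx'}\otimes b_{yy'}.$$
\end{prop}

\begin{proof}
The elements $a_{xx'}\otimes b_{yy'}$ form a magic unitary which commutes with $A_X\otimes I$ and with $I\otimes A_Y$. So the formula defines a homomorphism. We construct its inverse.

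Since the graphs are separated, each eigenvalue of $A_{X\cart Y}$ is in a unique way the sum of an eigenvalue of $A_X$ and an eigenvalue of $A_Y$. Therefore $A_X\otimes I$ and $I\otimes A_Y$ are polynomials in $A_{X\cart Y}$, and they commute with $u$. Since $X$ is connected, all entries of $(I+A_X)^r$ are positive for large $r$. By Lemma \ref{entrywise}, $u$ commutes with $J\otimes I$, where $J$ is the all-ones matrix. In the same way it commutes with $I\otimes J$. These two relations say that
\begin{align*}
\sum_{z}u_{(x,y),(x',z)}&=\sum_{z}u_{(x,z),(x',y')}=:\bar a_{xx'},\\
\sum_{z}u_{(x,y),(z,y')}&=\sum_{z}u_{(z,y),(x',y')}=:\bar b_{yy'}.
\end{align*}
In particular $\bar a_{xx'}$ does not depend on $y,y'$, and $\bar b_{yy'}$ does not depend on $x,x'$. The two expressions for each entry show that $\bar a$ and $\bar b$ are magic unitaries. Orthogonality in the row $(x,y)$ of $u$ gives
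$$\bar a_{xx'}\bar b_{yy'}=u_{(x,y),(x',y')}=\bar b_{yy'}\bar a_{xx'}.$$
The commutation of $u$ with $A_X\otimes I$ now reads $(\bar aA_X)_{xx'}\bar b_{yy'}=(A_X\bar a)_{xx'}\bar b_{yy'}$. Summing over $y'$ we get $\bar aA_X=A_X\bar a$, and likewise $\bar bA_Y=A_Y\bar b$. So $a_{xx'}\otimes 1\mapsto\bar a_{xx'}$, $1\otimes b_{yy'}\mapsto \bar b_{yy'}$ defines the inverse homomorphism.
\end{proof}

We identify the two algebras from now on. Note that $1$ is a linear combination of the entries of $a$, and also of the entries of $b$. So if $S$ is a real linear combination of $1$ and the $a_{xx'}$, and $T$ is a real linear combination of $1$ and the $b_{yy'}$, then $S\otimes T=h_M$ for some real matrix $M$. In particular $\varphi(S\otimes T)$ is a linear function of $\varphi(u)$.

\begin{proof}[Proof of Theorem \ref{products}]
(1) Choose non-commuting entries $p_0,p_1$ of $a$ and non-commuting entries $q_0,q_1$ of $b$. Put $S_i=2p_i-1$ and $T_i=2q_i-1$, and consider the Bell operator
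$$C=S_0\otimes(T_0+T_1)+S_1\otimes(T_0-T_1).$$
It is of the form $h_M$. Every character takes the value $\pm2$ on $C$, so $|\langle M,D\rangle|\le 2$ for all $D\in\CP(X\cart Y)$.

On the other hand, from $S_i^2=1$ and $T_i^2=1$ one obtains Landau's identity \cite{La}
$$C^2=4+K\otimes L,\qquad K=\sqrt{-1}\,[S_0,S_1],\quad L=\sqrt{-1}\,[T_0,T_1].$$
The element $K$ is self-adjoint and non-zero, and $S_0KS_0=-K$. So some state of $\A(X)$ is strictly positive on $K$. The same holds for $L$, and the product of these two states shows that $\|C\|>2$. Then $|\varphi(C)|>2$ for some state $\varphi$, and $\varphi(u)\notin\CP(X\cart Y)$. By Theorem \ref{main}, $\QP(X\cart Y)$ is not a polytope.

\medbreak
(2) In this case $\A(X\cart Y)$ is a direct sum of copies of $\A(X)$ indexed by $\Aut(Y)$. Hence
$$\QP(X\cart Y)=\conv\{D\otimes P_\sigma: D\in\QP(X),\ \sigma\in\Aut(Y)\},$$
which is a polytope if $\QP(X)$ is. Conversely, $\QP(X)$ is a linear image of this set.

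\medbreak
(3) Let $\sigma_1,\dots,\sigma_4$ and $\tau_1,\dots,\tau_4$ be the given automorphisms of $X$ and of $Y$. Choose vertices $x_i$ moved by $\sigma_i$ and $y_i$ moved by $\tau_i$, and put
$$E_i=a_{x_i\sigma_i(x_i)}\otimes 1,\quad F_i=1\otimes b_{y_i\tau_i(y_i)},\quad E=\sum_{i=1}^4E_i,\quad F=\sum_{i=1}^4F_i.$$
Let $\Sigma$ be the set of $\lambda\in\R$ for which there is a state $\varphi$ such that
\begin{equation}\label{conditions}
\varphi(E_i)=\varphi(F_i)=\varphi(E_iF_i)\ \ (1\le i\le 4),\qquad \varphi(E)=\lambda,\qquad \varphi(EF)=\lambda^2.
\end{equation}
These are polynomial conditions on the pair $(\varphi(u),\lambda)$. If $\QP(X\cart Y)$ were semialgebraic, then by the Tarski--Seidenberg theorem $\Sigma$ would be a finite union of points and intervals. We show instead that $\Sigma$ is the countably infinite set $\Sigma_4$.

Suppose that $\varphi$ satisfies \eqref{conditions}. We work in its GNS representation, with cyclic vector $\xi$. Since $E_i$ and $F_i$ commute, the first condition says that $\|(E_i-F_i)\xi\|^2=0$. So $E_i\xi=F_i\xi$, and $\varphi(E^2)=\varphi(EF)=\lambda^2$. Together with $\varphi(E)=\lambda$, this gives $(E-\lambda)\xi=0$. For any indices $i_1,\dots,i_r$ we then have
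$$(E-\lambda)E_{i_1}\cdots E_{i_r}\xi=(E-\lambda)F_{i_r}\cdots F_{i_1}\xi=F_{i_r}\cdots F_{i_1}(E-\lambda)\xi=0.$$
The closed span of the vectors $E_{i_1}\cdots E_{i_r}\xi$, $r\geq0$, is non-zero and invariant under the four projections $E_i$. On it their sum is $\lambda\cdot1$. By Theorem \ref{four}, $\lambda\in\Sigma_4$.

Conversely, let $\lambda\in\Sigma_4$, and take projections $p_1,\dots,p_4\in M_d(\mathbb C)$ with sum $\lambda\cdot 1$. By Example \ref{disjoint} there is a representation on $\mathbb C^d\otimes\mathbb C^d$ with $E_i\mapsto p_i\otimes1$ and $F_i\mapsto1\otimes p_i^{T}$. The state defined by the vector $d^{-1/2}\sum_k e_k\otimes e_k$ satisfies
$$\varphi(E_i)=\varphi(F_i)=\tfrac1d\operatorname{Tr}(p_i),\qquad \varphi(E_iF_j)=\tfrac1d\operatorname{Tr}(p_ip_j).$$
So \eqref{conditions} holds and $\lambda\in\Sigma$.
\end{proof}

\begin{obs}
The use of correlations to force a sum of projections to be a scalar, as in part (3), comes from Dykema, Paulsen and Prakash \cite{DPP}. See also \cite{MPS}, which treats four projections.
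\end{obs}

\begin{corol}\label{reduction}
Let $X$ be a connected graph with $n$ vertices, and let $m\geq\max(4,2n-1)$. Then $\QP(X\cart K_m)$ is a polytope if and only if $X$ has no quantum symmetry.
\end{corol}

\begin{proof}
The non-zero differences of eigenvalues of $K_m$ are $\pm m$, and those of $X$ have absolute value at most $2(n-1)$. So the graphs are separated. Now use Example \ref{complete} and parts (1) and (2) of Theorem \ref{products}.
\end{proof}

A graph and its complement have the same quantum automorphism group, and one of them is connected. So deciding whether $\QP$ is a polytope is at least as hard as deciding whether a graph has quantum symmetry. See \cite{DS} for decision problems about quantum automorphism groups.

\section{Rook's graphs and compact graphs}

\subsection{Rook's graphs}

The graphs $K_m$ and $K_n$ are separated when $m\neq n$, and $K_m$ has four disjoint transpositions when $m\geq8$. Theorem \ref{products} and Example \ref{complete} give the following.

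\begin{corol}
Let $m<n$. The set $\QP(K_m\cart K_n)$ is a polytope if and only if $m\le3$. If $m\geq8$, it is not semialgebraic. \qed
\end{corol}

Let $C_{qc}(s,k)$ be the set of commuting operator correlations with $s$ measurements and $k$ outcomes. Its elements are the tuples
$$p(c,d\,|\,i,j)=\langle E^i_cF^j_d\xi,\xi\rangle,\qquad 1\le i,j\le s,\quad c,d\in\mathbb Z/k.$$
Here $\xi$ is a unit vector in a Hilbert space, each family $(E^i_c)_c$ and $(F^j_d)_d$ consists of projections with sum $1$, and every $E^i_c$ commutes with every $F^j_d$.

\begin{prop}\label{retract}
Let $sk\le m<n$. There are affine maps $\iota$ and $\rho$ between the ambient spaces, with integer coefficients, such that
$$\iota(C_{qc}(s,k))\subseteq\QP(K_m\cart K_n),\qquad \rho(\QP(K_m\cart K_n))=C_{qc}(s,k),$$
and $\rho\iota$ is the identity on $C_{qc}(s,k)$.
\end{prop}

\begin{proof}
Label $sk$ vertices of each complete graph by the pairs $(i,c)$. In $\A(K_m)$ put $E^i_c=a_{(i,0),(i,c)}$ for $c\neq0$, and $E^i_0=1-\sum_{c\neq0}E^i_c$. Define $F^j_d\in\A(K_n)$ in the same way. These are families of projections with sum $1$. The correlation $(\varphi(E^i_c\otimes F^j_d))$ is a linear function $\rho$ of $\varphi(u)$.

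Conversely, let $p$ be given by operators $E^i_c$, $F^j_d$ and a vector $\xi$. Define a magic unitary $a'$ by $a'_{(i,c),(i,c')}=E^i_{c'-c}$, with diagonal entries $1$ at the unlabelled vertices and all other entries $0$. Define $b'$ from the $F^j_d$ in the same way. By Proposition \ref{tensor}, the triple $(a',b',\xi)$ gives a state $\varphi$ of $\A(K_m\cart K_n)$. Each entry of $\varphi(u)$ is $0$, $1$, an entry of $p$, or a marginal of $p$. So $\varphi(u)$ is an affine function $\iota$ of $p$, and $\rho\iota(p)=p$ by construction.
\end{proof}

We use two known results about these sets.
\begin{itemize}
\item There are $s,k$ such that no algorithm decides whether a tuple of real algebraic numbers belongs to $C_{qc}(s,k)$ \cite{FMS}.
\item There are $s,k$ such that the correlations realized on finite dimensional Hilbert spaces are not dense in $C_{qc}(s,k)$ \cite{JNVWY}.
\end{itemize}

\begin{corol}
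There is $m_0$ such that, for each fixed graph $X=K_m\cart K_n$ with $m_0\le m<n$:
\begin{enumerate}
\item no algorithm decides whether a matrix of real algebraic numbers belongs to $\QP(X)$,
\item the matrices $\varphi(u)$, where $\varphi$ factors through a finite dimensional representation, are not dense in $\QP(X)$.
\end{enumerate}
\end{corol}

\begin{proof}
By Proposition \ref{retract}, a tuple $p$ belongs to $C_{qc}(s,k)$ if and only if $\rho\iota(p)=p$ and $\iota(p)\in\QP(X)$. This proves (1). The continuous surjection $\rho:\QP(X)\to C_{qc}(s,k)$ sends the matrices in (2) to finite dimensional correlations, which proves (2).
\end{proof}

\subsection{Compact graphs and quantum isomorphisms}

We use the construction of Cai, F\"urer and Immerman \cite{CFI} over $\Gamma=K_{3,3}$. Let $V$ and $\mathcal E$ be the sets of vertices and edges of $\Gamma$. For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one end in $S$. Given $\beta\in\F_2^V$, define
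$$W_e=\{e\}\times\F_2,\qquad W_v=\Big\{(v,f): f\in\F_2^{\delta(v)},\ \sum_{e\in\delta(v)}f(e)=\beta_v\Big\},$$
for $e\in\mathcal E$ and $v\in V$. Join $(v,f)$ to $(e,f(e))$ for each $e\in\delta(v)$. Fix a bijection $\ell:V\cup\mathcal E\to\{1,\dots,15\}$, and attach to every $z\in W_c$ a pendant path $z=z_0,z_1,\dots,z_{\ell(c)}$. We denote the resulting graph by $X_\beta$, and we put $W_c^r=\{z_r:z\in W_c\}$. Any two vertices of $W_v$ have a common neighbour, so $X_\beta$ is connected.

We shall need the description of the Eulerian subgraph polytope \cite{EJ}, \cite{BG}. For any graph, consider the $0/1$ vectors on the edges that have even sum on every $\delta(v)$. Their convex hull is defined by $0\le x_e\le1$ and the inequalities
\begin{equation}\label{cut}
\sum_{e\in T}x_e-\sum_{e\in\delta(S)\setminus T}x_e\le|T|-1,
\end{equation}
where $S$ is any set of vertices and $T\subseteq\delta(S)$ has odd cardinality.

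\begin{prop}\label{cfi compact}
The graph $X_\beta$ is compact for every $\beta$.
\end{prop}

\begin{proof}
Let $D\in\FP(X_\beta)$, and consider the Boolean algebra of Lemma \ref{fixed}. It contains the set $B=\bigcup_cW_c$ of vertices of degree at least $3$, and the set $L_0$ of leaves. With $L_{-1}=\emptyset$, it also contains the sets $L_{r+1}=N(L_r\setminus B)\setminus L_{r-1}$. The set $L_r$ consists of the vertices $z_{\ell(c)-r}$ with $z\in W_c$ and $\ell(c)\geq r$. So the algebra contains $W_c=L_{\ell(c)}\cap B$, and inductively
$$W_c^{r+1}=\big(N(W_c^r)\cap L_{\ell(c)-r-1}\big)\setminus B.$$
Hence $D$ is block diagonal for the partition into the sets $W_c^r$. Consecutive sets $W_c^r$, $W_c^{r+1}$ are joined by a perfect matching, so the block $D_c$ does not depend on $r$.

Let $x_e\in[0,1]$ be the off-diagonal entry of the $2\times2$ block $D_e$. For $e\in\delta(v)$, let $\chi_e$ be the function $(v,f)\mapsto(-1)^{f(e)}$ on $W_v$. Commutation with the adjacency matrix gives $D_v\chi_e=(1-2x_e)\chi_e$. The constant function and the three functions $\chi_e$ form a basis of the functions on $W_v$. Therefore $D$ is an affine function of $x=(x_e)$.

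The group $Z_v$ of vectors of even weight in $\F_2^{\delta(v)}$ acts simply transitively on $W_v$, and this basis diagonalizes the action. So $D_v$ is a linear combination of translations. Its coefficients are entries of $D_v$. They form a probability measure $\mu_v$ on $Z_v$, under which the coordinate $e$ has mean $x_e$.

Every $g\in\F_2^{\mathcal E}$ with even sum on each $\delta(v)$ acts on $X_\beta$ by translation, and for this automorphism $x=g$. It is therefore enough to verify \eqref{cut}. Since $\delta(S)=\delta(V\setminus S)$, we may assume that $|S|\le3$. Then $S$ induces a forest in $\Gamma$, and we can order $S$ so that each vertex has at most one earlier neighbour. Sample successively from the measures $\mu_v$, conditioning on the edge already sampled, if there is one. This is consistent because the two ends of an edge $e$ give it the same mean $x_e$.

We obtain a random $0/1$ vector on the edges meeting $S$, whose restriction to $\delta(v)$ has law $\mu_v$ for each $v\in S$. It has even weight on $\delta(S)$, so there it differs from the indicator function of $T$. Thus it satisfies \eqref{cut}, and so does its mean $x$.
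\end{proof}

\begin{teor}
Let $\beta\in\F_2^V$ have exactly one non-zero coordinate.
\begin{enumerate}
\item The compact graphs $X_0$ and $X_\beta$ are quantum isomorphic but not isomorphic.
\item The graphs $X_0\sqcup X_0$ and $X_0\sqcup X_\beta$ are quantum isomorphic. The set $\QP(X_0\sqcup X_0)$ is a polytope, while $\QP(X_0\sqcup X_\beta)$ has uncountably many extreme points.
\end{enumerate}
\end{teor}

\begin{proof}
(1) An isomorphism $X_0\to X_\beta$ preserves the lengths of the pendant paths, so it respects each set $W_c$. On $W_e$ it is a translation by some $g(e)\in\F_2$. Then it sends $(v,0)$ to $(v,g|_{\delta(v)})$, so $\sum_{e\in\delta(v)}g(e)=\beta_v$ for all $v$. Summing over $v$ gives $0=1$, a contradiction.

For the quantum isomorphism we follow \cite{AMR}. The edges of $\Gamma$ are the cells of a $3\times3$ square, and its vertices are the rows and columns. The Mermin--Peres square \cite{Me} provides self-adjoint unitaries $O_e\in M_4(\mathbb C)$ such that those with $e\in\delta(v)$ commute and have product $(-1)^{\beta_v}$. Put $R_e^\varepsilon=(1+(-1)^\varepsilon O_e)/2$. Define a block diagonal matrix $U$ by
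$$U_{(e,\varepsilon),(e,\varepsilon')}=R_e^{\varepsilon+\varepsilon'},\qquad U_{(v,f),(v,f')}=\prod_{e\in\delta(v)}R_e^{f(e)+f'(e)},$$
using on $W_c^r$ the same block as on $W_c$. The projection $\prod_{e\in\delta(v)}R_e^{g(e)}$ vanishes unless $\sum_{e\in\delta(v)}g(e)=\beta_v$, so $U$ is a magic unitary. Moreover
$$\sum_{f':\,f'(e)=\varepsilon'}U_{(v,f),(v,f')}=R_e^{f(e)+\varepsilon'},\qquad \sum_{f:\,f(e)=\varepsilon}U_{(v,f),(v,f')}=R_e^{\varepsilon+f'(e)}.$$
These are the entries of the equation $A_{X_0}U=UA_{X_\beta}$ between $W_v$ and $W_e$. Along the pendant paths the equation holds because the blocks are equal.

\medbreak
(2) The magic unitary $I\oplus U$ is a quantum isomorphism. The first graph is compact by Proposition \ref{cfi compact} and Lemma \ref{double}, so its set $\QP$ is a polytope.

By (1), every automorphism of $X_0\sqcup X_\beta$ preserves both components. However, the magic unitary
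$$\begin{pmatrix}0&U\\ U^{T}&0\end{pmatrix},\qquad (U^T)_{wv}=U_{vw},$$
commutes with $A_{X_0}\oplus A_{X_\beta}$. Applying any state of $M_4(\mathbb C)$ to it gives a point of $\QP(X_0\sqcup X_\beta)$ outside $\CP(X_0\sqcup X_\beta)$. The conclusion follows from Theorem \ref{main}.
\end{proof}

\end{document}
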